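\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Hinc}{\overline{H}_{\mathrm{inc}}}
\newcommand{\Cinc}{C_{\mathrm{inc}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\QSTAB}{QSTAB}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the Graphs Whose Optimal Zero-Error Source and Channel Rates Are Always Additive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the zero-error regime, coding two independent sources jointly can be strictly better than coding them separately, and the same is true of channels. Charpenay, Le Treust and Roumy proved that such a gain occurs for the AND product of the characteristic graphs exactly when it occurs for their disjoint union, and they asked which induced subgraphs are responsible for it. We answer this question. We prove that the complementary graph entropy of a graph $G$ is additive, for every source distribution and with every second source, if and only if $G$ is perfect. The same characterization holds for the zero-error capacity and for the Witsenhausen rate, when additivity is required of all induced subgraphs. For every quasi-line graph, we also determine the supremum of the gain over all second sources or channels. For example, the pentagon has zero-error capacity $\frac12\log 5$, yet placing it in parallel with a suitable channel raises the capacity of that channel by an amount arbitrarily close to $\log\frac52$. The main tool is a rank bound for OR powers, which we obtain from approximate vector representations by interpolation. As consequences, we settle two further questions of the same authors on capacity-achieving distributions.
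\end{abstract}

\section{Introduction}

When a small probability of error is tolerated, independent communication problems can be solved one at a time without loss. Shannon asked in \cite{shannon56} whether this remains true when no error at all is allowed. A channel is then described by its \emph{characteristic graph} $G$, in which two inputs are adjacent if they can lead to the same output. Two channels used in parallel have the AND product $G\wedge G'$ as characteristic graph, and the question is whether the zero-error capacity satisfies $C_0(G\wedge G')=C_0(G)+C_0(G')$. Haemers \cite{haemers79} showed that this fails for the Schl\"afli graph and its complement.

The same question arises when a source of distribution $P$ must be compressed for a decoder that holds side information \cite{witsenhausen76}. The optimal variable-length rate is the complementary graph entropy $\Hb(G,P)$, see \cite{kornerlongo73,alonorlitsky96,koulgi03}. Charpenay, Le Treust and Roumy \cite{CLR} proved that $\Hb$ is additive for the AND product if and only if it is additive for the disjoint union, and they linked both properties to the additivity of $C_0$. They deduced that $\Hb$ is additive when both graphs are perfect, and that it is not additive for Haemers' pair.

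These equivalences transfer additivity from one problem to another, but they do not tell which graphs are additive. The last open question of \cite[Sec.~V]{CLR} asks whether non-additivity is caused by particular imperfect induced subgraphs in each factor, and if so, what a minimal family of them is. We show that the answer is the family of all odd cycles of length at least $5$ and of their complements.

\subsection{Related Literature}

For one-shot codes the situation is well understood. Rosenfeld \cite{rosenfeld67} and Hales \cite{hales73} showed that the maximum of $\alpha(G\wedge G')/\alpha(G')$ over $G'$ is the fractional packing number $\alpha^*(G)$. Their construction does not control the capacity of $G'$. The closest asymptotic result is due to Ac\'in et al. \cite{acin17}, who proved that the supremum of $\alpha(G\wedge G')/\vartheta(G')$ is the Lov\'asz number $\vartheta(G)$. Hence
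\begin{align}
\log\vartheta(G)\le\sup_{G'}\big[C_0(G\wedge G')-C_0(G')\big]\le\log\alpha^*(G),\label{eq:known}
\end{align}
and every graph with $C_0(G)<\log\vartheta(G)$ has a non-additive partner. This says nothing about the pentagon $C_5$, for which $C_0(C_5)=\log\vartheta(C_5)$ \cite{lovasz79}. To our knowledge, no non-additive partner was known for any odd cycle or complement of an odd cycle.

Alon \cite{alon98union} constructed graphs for which additivity fails by a large margin. Recently, Sason \cite{sason26} obtained non-additive families for the lexicographic product, and Zeiss \cite{zeiss26} used complementary pairs to disprove the analogue of Hedetniemi's conjecture for capacity. These constructions start from graphs on which a rank bound is smaller than $\vartheta$. On odd cycles, even the fractional rank bound is larger than $\vartheta$ \cite{bukhcox19}.

Zuiddam \cite{zuiddam19} expressed $C_0$ as a minimum over the asymptotic spectrum of graphs, and Vrana \cite{vrana21} extended this duality to probabilistic graphs. It follows that a pair is additive exactly when its two members have a common minimizer. This implies the easy half of our characterization, namely that one perfect factor is enough. The other half requires new capacity estimates.

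Our proofs combine several known ideas. The use of a complementary graph as a partner goes back to \cite{rosenfeld67,lovasz79,haemers79}. We rely on Haemers' rank bound, with weights in the spirit of \cite{bukhcox19}, and on the interpolation by which Bini \cite{bini80} turned approximate bilinear algorithms into exact ones. The matrices that we interpolate come from the polynomial bounds on Sperner capacity of Alon \cite{alon98digraphs} and of K\"orner, Pilotto and Simonyi \cite{KPS05}, who applied them to oriented odd cycles. Degenerations built from a linear order have been used for lower bounds on capacities, see \cite{CFTZ}.

\subsection{Summary of the Contributions}

Our main result, Theorem~\ref{th:main} in Sec.~\ref{sec:source}, states that a graph $G$ is perfect if and only if
\begin{align}
\Hb(G\wedge G',P\otimes P')=\Hb(G,P)+\Hb(G',P')\label{eq:add}
\end{align}
for every distribution $P$ and every probabilistic graph $(G',P')$. When $G$ is imperfect, the partner that violates \eqref{eq:add} is explicit: it is the complement of a power $G^{\wedge n}$.

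Second, we measure the gain. The quantity of interest is the smallest extra rate needed to transmit $(G,P)$ along with some other independent source. Theorem~\ref{th:formula} shows that it equals $H(P)-H_\kappa(\overline G,P)$ for every quasi-line graph, where $H_\kappa$ is the K\"orner graph entropy. This class contains all line graphs and all noisy-typewriter graphs. The formula is single-letter even for graphs such as $C_7$, for which $\Hb$ is unknown.

Third, we treat channels in Sec.~\ref{sec:channel}. Theorem~\ref{th:cinc} shows that the upper bound in \eqref{eq:known} is exact for quasi-line graphs, and Theorem~\ref{th:channel} characterizes perfect graphs through $C_0$ and through the Witsenhausen rate. The estimate behind these results reads, for the pentagon,
\begin{align}
n\le C_0\big(\overline{C_5^{\wedge n}}\big)\le n+\log(4n+1),\label{eq:intro}
\end{align}
whereas the Lov\'asz bound is $\frac n2\log5\approx1.16\,n$.

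In Sec.~\ref{sec:examples}, we show that the pentagon has a non-additive partner for every full-support distribution, and we answer the first two open questions of \cite[Sec.~V]{CLR}. Whether the formulas of Theorems~\ref{th:formula} and~\ref{th:cinc} hold for all graphs remains open, see Sec.~\ref{sec:conclusion}.

\section{Zero-Error Source Coding With Decoder Side Information}\label{sec:source}

\subsection{Results from the Literature and Open Problems}

Graphs are finite and simple, logarithms are in base $2$, and $h$ is the binary entropy. For a graph $G=(\mc X,\mc E)$, we write $\overline G$ for its complement, $G[\mc S]$ for the subgraph induced by $\mc S\subseteq\mc X$, and $\alpha$, $\omega$, $\chi$ for the independence, clique and chromatic numbers. The graph is \emph{perfect} if $\chi=\omega$ on all its induced subgraphs. A \emph{probabilistic graph} $(G,P)$ is a graph with a distribution on its vertices.

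Two distinct vertices of the \emph{AND product} $G\wedge G'$ are adjacent if they are equal or adjacent in each coordinate. The $n$-th power is denoted by $G^{\wedge n}$, and its complement $\overline{G^{\wedge n}}$ is the $n$-th OR power of $\overline G$. The disjoint union is denoted by $G\sqcup G'$.

Let $\mc T^k_\varepsilon(P)$ be the set of sequences in $(\supp P)^k$ whose type is within $\varepsilon$ of $P$ in the maximum norm. The complementary graph entropy, the zero-error capacity relative to $P$, and the zero-error capacity are
\begin{align}
\Hb(G,P)&\doteq\lim_{\varepsilon\to0}\limsup_{k\to\infty}\frac1k\log\chi\big(G^{\wedge k}[\mc T^k_\varepsilon(P)]\big),\\
C(G,P)&\doteq\lim_{\varepsilon\to0}\limsup_{k\to\infty}\frac1k\log\alpha\big(G^{\wedge k}[\mc T^k_\varepsilon(P)]\big),\\
C_0(G)&\doteq\lim_{k\to\infty}\frac1k\log\alpha(G^{\wedge k})=\sup_k\frac1k\log\alpha(G^{\wedge k}).
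\end{align}
The first two depend only on the subgraph induced by $\supp P$. By \cite{alonorlitsky96,koulgi03}, $\Hb(G,P)$ is the optimal zero-error rate of a source with characteristic graph $G$, and it is the limit of the normalized chromatic entropy of $(G^{\wedge k},P^{\otimes k})$. In particular,
\begin{align}
\Hb(G^{\wedge n},P^{\otimes n})=n\Hb(G,P).\label{eq:power}
\end{align}
We also use the identity of Marton \cite[Lemma~1]{marton93} and the subadditivity of Tuncel et al. \cite[Theorem~2]{tuncel09}:
\begin{align}
C(G,P)+\Hb(G,P)&=H(P),\label{eq:marton}\\
\Hb(G\wedge G',P\otimes P')&\le\Hb(G,P)+\Hb(G',P').\label{eq:subadd}
\end{align}

\begin{theorem}[{from \cite[Theorem~3]{CLR}}]\label{th:CLR}
Let $(G,P)$ and $(G',P')$ be probabilistic graphs and let $s\in(0,1)$. Then \eqref{eq:add} holds if and only if
\begin{align}
\Hb\big(G\sqcup G',sP+(1-s)P'\big)=s\Hb(G,P)+(1-s)\Hb(G',P').\label{eq:addunion}
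\end{align}
\end{theorem}

Let $\one_{\mc S}$ be the indicator vector of $\mc S$. Let $\STAB(G)$ be the convex hull of the vectors $\one_{\mc S}$ with $\mc S$ independent, and let
\begin{align}
\QSTAB(G)\doteq\Big\{b\in\R_{\ge0}^{\mc X}\;\Big|\;\textstyle\sum_{x\in\mc K}b_x\le1\text{ for every clique }\mc K\text{ of }G\Big\}.
\end{align}
For $b\in\R_{\ge0}^{\mc X}$ we put $L(P,b)\doteq\sum_{x\in\supp P}P(x)\log(1/b_x)$, which may be $+\infty$. Finally, we define
\begin{align}
H_*(G,P)\doteq H(P)-H_\kappa(\overline G,P).
\end{align}

\begin{theorem}[from \cite{CKLMS90}]\label{th:CKLMS}
For every probabilistic graph $(G,P)$,
\begin{align}
H_\kappa(G,P)=\min_{a\in\STAB(G)}L(P,a),\qquad H_*(G,P)=\min_{b\in\QSTAB(G)}L(P,b).
\end{align}
If $G$ is perfect, then $\Hb(G,P)=H_\kappa(G,P)=H_*(G,P)$.
\end{theorem}

\subsection{Problem Statement for an Arbitrary Second Source}

We fix one source and let the other vary.

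\begin{definition}[Incremental rate]
The \emph{incremental rate} of a probabilistic graph $(G,P)$ is
\begin{align}
\Hinc(G,P)\doteq\inf_{(G',P')}\Big[\Hb(G\wedge G',P\otimes P')-\Hb(G',P')\Big].\label{eq:definc}
\end{align}
We denote by $\Delta_n(G,P)$ the value of the bracket for the partner $(G',P')=\big(\overline{G^{\wedge n}},P^{\otimes n}\big)$.
\end{definition}

By \eqref{eq:subadd} we have $\Hinc(G,P)\le\Hb(G,P)$, with equality exactly when \eqref{eq:add} holds for all partners. The difference is the supremum of the rate saved by joint coding.

\begin{theorem}[Additivity characterizes perfect graphs]\label{th:main}
For every graph $G$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $G$ is perfect;
\item[(ii)] the additivity \eqref{eq:add} for the AND product holds for all $P$ and all $(G',P')$;
\item[(iii)] the additivity \eqref{eq:addunion} for the disjoint union holds for all $P$, all $(G',P')$ and all $s\in(0,1)$;
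\item[(iv)] $\Delta_n(G,P)=\Hb(G,P)$ for all full-support $P$ and all $n\ge1$.
\end{itemize}
\end{theorem}

By \eqref{eq:marton}, statement (ii) may equivalently be written with $C$ in place of $\Hb$. Recall the Strong Perfect Graph Theorem \cite{SPGT}: a graph is perfect if and only if it has no induced \emph{odd hole} $C_p$ and no induced \emph{odd antihole} $\overline{C_p}$, where $p\ge5$ is odd. Thus each factor of a non-additive pair contains one of these graphs, and none of them can be removed from the list.

A graph is \emph{quasi-line} if the neighborhood of each vertex is the union of two cliques. A graph $F$ is \emph{$h$-perfect} if $\STAB(F)$ is described by nonnegativity, by the clique inequalities, and by the inequalities $\sum_{x\in\mc S}a_x\le(|\mc S|-1)/2$ for the odd holes $F[\mc S]$.

\begin{theorem}[Single-letter formula]\label{th:formula}
If $G$ is quasi-line, or if $\overline G$ is $h$-perfect, then for every distribution $P$,
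\begin{align}
\Hinc(G,P)=\lim_{n\to\infty}\Delta_n(G,P)=H(P)-H_\kappa(\overline G,P).
\end{align}
\end{theorem}

\subsection{Bounds on the Incremental Rate}

We first bound from above the capacity that $G$ can add to any partner.

\begin{lemma}\label{lem:lower}
Let $Q$ be a distribution on the vertices of $G\wedge G'$, with marginals $P$ and $P'$. Then
\begin{align}
C(G\wedge G',Q)\le H_\kappa(\overline G,P)+C(G',P').
\end{align}
\end{lemma}

The next lemma reduces the search for a gain to an upper bound on the capacity of $\overline{G^{\wedge n}}$.

\begin{lemma}\label{lem:partner}
For every $(G,P)$ and every $n\ge1$, we have $\Delta_n(G,P)\le\frac1nC\big(\overline{G^{\wedge n}},P^{\otimes n}\big)$.
\end{lemma}

Both lemmas are proved in App.~\ref{app:coding}. To apply Haemers' bound to $\overline{G^{\wedge n}}$, we need a matrix of small rank, with unit diagonal, that vanishes on the edges of $G^{\wedge n}$. Our key observation is that it suffices to start from a matrix that vanishes \emph{approximately} on the edges of $G$, even if its other entries blow up.

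\begin{definition}[Border representation]
A \emph{border representation} of $G$ of dimension $d\ge1$ consists of vectors $u_x,v_x\in\R[\tau,\tau^{-1}]^d$, for $x\in\mc X$, such that:
\begin{itemize}
\item[-] $\langle v_x,u_x\rangle=1$ for every vertex $x$;
\item[-] for every ordered pair $(x,y)$ of adjacent vertices, $\langle v_x,u_y\rangle$ is a polynomial in $\tau$ with zero constant term.
\end{itemize}
It has \emph{degree at most $D$} if all these polynomials have degree at most $D$. Nothing is required of distinct non-adjacent vertices.
\end{definition}

\begin{lemma}[Interpolation]\label{lem:interp}
If $G$ has a border representation of dimension $d$ and degree at most $D$, then for all $n\ge1$,
\begin{align}
C_0\big(\overline{G^{\wedge n}}\big)\le n\log d+\log(nD+1).
\end{align}
\end{lemma}

For integers $q\ge1$ and $p\ge2q$, the \emph{web} $W_{p,q}$ has vertices $0,\ldots,p-1$, and two distinct vertices are adjacent if their distance modulo $p$ is less than $q$. It is the characteristic graph of the noisy typewriter $Y=X+Z\bmod p$, where $Z$ is uniform on $\{0,\ldots,q-1\}$. Webs are quasi-line. The odd holes are the webs $W_{2m+1,2}$ and the odd antiholes are the webs $W_{2m+1,m}$, with $m\ge2$.

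\begin{lemma}\label{lem:web}
The web $W_{p,q}$ has a border representation of dimension $q$ and degree at most $p-1$.
\end{lemma}

Lemmas~\ref{lem:interp} and~\ref{lem:web} are proved in App.~\ref{app:border}. The representation is exactly zero in one direction of each edge, and a linear order on the vertices makes it small in the other direction.

To handle general graphs and distributions we introduce weights. For a vector $w$ of nonnegative integers indexed by $\mc X$, let $G_w$ be the graph with $w_x$ copies of each vertex $x$, in which two distinct copies are adjacent if their originals are equal or adjacent. We call $(w,d)$ \emph{admissible} if $G_w$ has a border representation of dimension $d$. We denote by $\mc B(G)$ the closure of the set of vectors $w/d$ with $(w,d)$ admissible.

\begin{lemma}\label{lem:convex}
The set $\mc B(G)$ is convex and contains $0$. Let $\mc S_1,\ldots,\mc S_m$ be disjoint sets of vertices with no edge between two of them, and suppose that each $G[\mc S_i]$ is either a single vertex, in which case $q_i=1$, or isomorphic to a web $W_{p_i,q_i}$. Then
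\begin{align}
\sum_{i=1}^m\frac1{q_i}\one_{\mc S_i}\in\mc B(G).\label{eq:webpoint}
\end{align}
\end{lemma}

\begin{proposition}\label{prop:bounds}
For every probabilistic graph $(G,P)$ and every $b\in\mc B(G)$,
\begin{align}
H_*(G,P)\le\Hinc(G,P)\le\limsup_{n\to\infty}\Delta_n(G,P)\le L(P,b).\label{eq:bounds}
\end{align}
\end{proposition}

Lemma~\ref{lem:convex} and Proposition~\ref{prop:bounds} are proved in App.~\ref{app:weights}.

\subsection{Proof of Theorem~\ref{th:main}}

We need two more estimates, proved in App.~\ref{app:estimates}. The second one is a consequence of Lov\'asz's bound.

\begin{lemma}\label{lem:restrict}
Let $\mc S\subseteq\mc X$ be nonempty and let $\sigma=P(\mc X\setminus\mc S)$. With the convention $0\log0=0$,
\begin{align}
C(G,P)\le h(\sigma)+\sigma\log|\mc X\setminus\mc S|+(1-\sigma)C_0(G[\mc S]).
\end{align}
\end{lemma}

\begin{lemma}\label{lem:theta}
If $W_{p,q}$ is an odd hole or an odd antihole, then $C_0(W_{p,q})<\log(p/q)$.
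\end{lemma}

If $G$ is perfect, then $\Hb(G,P)=H_*(G,P)\le\Hinc(G,P)$ by Theorem~\ref{th:CKLMS} and Proposition~\ref{prop:bounds}. Together with \eqref{eq:subadd}, this proves that (i) implies (ii). Statements (ii) and (iii) are equivalent by Theorem~\ref{th:CLR}, and (iv) is a special case of (ii).

It remains to show that (iv) fails when $G$ is imperfect. By the Strong Perfect Graph Theorem, some set $\mc S$ induces an odd hole or antihole $W_{p,q}$. For $s\in(0,1)$, let
\begin{align}
P_s\doteq(1-s)\Unif(\mc S)+s\Unif(\mc X),\qquad b_s\doteq\frac{1-s}{q}\one_{\mc S}+\frac{s}{|\mc X|}\one_{\mc X}.
\end{align}
The distribution $P_s$ has full support. The vector $b_s$ is a convex combination of $\one_{\mc S}/q$ and of the vectors $\one_{\{x\}}$, so it lies in $\mc B(G)$ by Lemma~\ref{lem:convex}. We have
\begin{align}
\liminf_{s\to0}\Hb(G,P_s)&\ge\log p-C_0(W_{p,q})\label{eq:m1}\\
&>\log q\label{eq:m2}\\
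&=\lim_{s\to0}L(P_s,b_s),\label{eq:m3}
\end{align}
where \eqref{eq:m1} follows from \eqref{eq:marton} and Lemma~\ref{lem:restrict}; \eqref{eq:m2} is Lemma~\ref{lem:theta}; and \eqref{eq:m3} holds because each vertex outside $\mc S$ contributes $\frac{s}{|\mc X|}\log\frac{|\mc X|}{s}$, which tends to $0$. Fix $s$ such that $L(P_s,b_s)<\Hb(G,P_s)$. By Proposition~\ref{prop:bounds}, $\Delta_n(G,P_s)<\Hb(G,P_s)$ for all large $n$. Hence (iv) fails, and Theorem~\ref{th:main} is proved.

\subsection{Proof of Theorem~\ref{th:formula}}

Let $\mc W(G)$ be the finite set of all vectors of the form \eqref{eq:webpoint}. Shepherd \cite{shepherd95} described $\STAB(F)$ when $F$ is near-bipartite, that is, when the non-neighbors of each vertex induce a bipartite graph. Besides nonnegativity, one only needs the inequalities of complete joins of complements of webs and a clique. Since $\overline G$ is near-bipartite exactly when $G$ is quasi-line, his result reads as follows.

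\begin{theorem}[from \cite{shepherd95}]\label{th:shepherd}
If $G$ is quasi-line, then
\begin{align}
\STAB(\overline G)=\big\{a\in\R_{\ge0}^{\mc X}\;\big|\;\langle a,c\rangle\le1\text{ for all }c\in\mc W(G)\big\}.\label{eq:shepherd}
\end{align}
\end{theorem}

Equation \eqref{eq:shepherd} also holds when $\overline G$ is $h$-perfect. Indeed, these inequalities are valid for every graph because $\omega(W_{p,q})=q$, and they include the clique and odd hole inequalities of $\overline G$.

\begin{lemma}\label{lem:dominate}
If $G$ is quasi-line, or if $\overline G$ is $h$-perfect, then for every $b\in\QSTAB(G)$ there is $b'\in\mc B(G)$ with $b\le b'$ coordinatewise.
\end{lemma}

\begin{IEEEproof}
The independent sets of $\overline G$ are the cliques of $G$, so the maximum of $\langle a,b\rangle$ over $a\in\STAB(\overline G)$ is at most $1$. By \eqref{eq:shepherd} and linear programming duality, there are $y_c\ge0$ with $\sum_{c\in\mc W(G)}y_c\le1$ and $b\le\sum_cy_c\,c$. The last vector lies in $\mc B(G)$ by Lemma~\ref{lem:convex}.
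\end{IEEEproof}

Now take $b\in\QSTAB(G)$ with $L(P,b)=H_*(G,P)$, and let $b'$ be given by Lemma~\ref{lem:dominate}. Then $L(P,b')\le H_*(G,P)$, so all the terms of \eqref{eq:bounds}, written for $b'$, are equal. Since $\Delta_n(G,P)\ge\Hinc(G,P)$ for every $n$, the superior limit is a limit. This proves Theorem~\ref{th:formula}.

\section{Zero-Error Channel Coding Problem}\label{sec:channel}

\subsection{Problem Statement for an Arbitrary Second Channel}

The capacity satisfies $C_0(G^{\wedge n})=nC_0(G)$ and $C_0(G\wedge G')\ge C_0(G)+C_0(G')$. In analogy with \eqref{eq:definc}, we define the \emph{incremental capacity}
\begin{align}
\Cinc(G)\doteq\sup_{G'}\big[C_0(G\wedge G')-C_0(G')\big].
\end{align}
The fractional packing number is $\alpha^*(G)\doteq\max_{b\in\QSTAB(G)}\sum_xb_x$. It is multiplicative for $\wedge$ and satisfies $\alpha(G\wedge G')\le\alpha^*(G)\alpha(G')$, see \cite{hales73,acin17}. Applying this to powers gives
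\begin{align}
C_0(G)\le\Cinc(G)\le\log\alpha^*(G).\label{eq:cincupper}
\end{align}

\begin{theorem}[Rosenfeld--Hales formula for the capacity]\label{th:cinc}
If $G$ is quasi-line, or if $\overline G$ is $h$-perfect, then $\Cinc(G)=\log\alpha^*(G)$. In particular, such a graph satisfies $C_0(G\wedge G')=C_0(G)+C_0(G')$ for all $G'$ if and only if $C_0(G)=\log\alpha^*(G)$.
\end{theorem}

\begin{IEEEproof}
Let $(w,d)$ be admissible, with a representation of degree at most $D$, and suppose that $|w|\doteq\sum_xw_x>0$. Put $G'=\overline{G_w^{\wedge n}}$. To each vertex $z$ of $G'$ we associate the pair $(x^n,z)$, where $x^n$ is the sequence of originals of $z$. These $|w|^n$ pairs are independent in $G^{\wedge n}\wedge G'$. Indeed, if $z\ne z'$ are adjacent in $G_w^{\wedge n}$, they are non-adjacent in $G'$. Otherwise, their originals are distinct and non-adjacent in some coordinate. As in \cite{schrijver23}, we pass to powers and obtain
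\begin{align}
nC_0(G\wedge G')\ge C_0(G^{\wedge n}\wedge G')+(n-1)C_0(G')\ge n\log|w|+(n-1)C_0(G').
\end{align}
Lemma~\ref{lem:interp}, applied to $G_w$, then gives
\begin{align}
C_0(G\wedge G')-C_0(G')\ge\log|w|-\frac1nC_0(G')\ge\log\frac{|w|}{d}-\frac{\log(nD+1)}{n}.\label{eq:cincgain}
\end{align}
Letting $n\to\infty$ and taking the closure, we get $\Cinc(G)\ge\log\sum_xb_x$ for every nonzero $b\in\mc B(G)$. We conclude by Lemma~\ref{lem:dominate} and \eqref{eq:cincupper}.
\end{IEEEproof}

\subsection{Perfect Graphs and the Additivity of $C_0$ and $H_0$}

A channel code may avoid part of the input alphabet, so an imperfect graph can be additive with every partner, see Corollary~\ref{cor:Q2}. The right counterpart of Theorem~\ref{th:main} therefore involves all induced subgraphs. We include the Witsenhausen rate $H_0(G)\doteq\lim_k\frac1k\log\chi(G^{\wedge k})$, which is the optimal fixed-length source rate \cite{witsenhausen76}. It is subadditive for $\wedge$ and satisfies $H_0(G)=\max_P\Hb(G,P)$ \cite[Lemma~3]{simonyi03}.

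\begin{theorem}\label{th:channel}
A graph $G$ is perfect if and only if any one of the following equalities holds for every nonempty induced subgraph $F$ of $G$ and every graph $G'$:
\begin{align}
C_0(F\wedge G')&=C_0(F)+C_0(G'),\label{eq:c1}\\
2^{C_0(F\sqcup G')}&=2^{C_0(F)}+2^{C_0(G')},\label{eq:c2}\\
H_0(F\wedge G')&=H_0(F)+H_0(G').\label{eq:c3}
\end{align}
\end{theorem}

\begin{IEEEproof}
For each pair of graphs, \eqref{eq:c1} and \eqref{eq:c2} are equivalent by the theorem of Wigderson and Zuiddam \cite{WZ} and Schrijver \cite{schrijver23}.

Suppose that $G$, hence $F$, is perfect. Then $F$ is covered by $\alpha(F)$ cliques, so $\alpha^*(F)=\alpha(F)$ and \eqref{eq:c1} follows from \eqref{eq:cincupper}. Choose $P$ and $P'$ with $\Hb(F,P)=H_0(F)$ and $\Hb(G',P')=H_0(G')$. By Theorem~\ref{th:main},
\begin{align}
H_0(F\wedge G')\ge\Hb(F\wedge G',P\otimes P')=H_0(F)+H_0(G'),
\end{align}
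which gives \eqref{eq:c3}.

Suppose that $G$ is imperfect, and let $F=W_{p,q}$ be an induced odd hole or antihole. By Lemma~\ref{lem:web}, we can apply \eqref{eq:cincgain} to $F$ with all weights equal to $1$ and $d=q$. By Lemma~\ref{lem:theta}, \eqref{eq:c1} fails for $G'=\overline{F^{\wedge n}}$ when $n$ is large. The graphs $F$, $G'$ and $F\wedge G'$ are vertex-transitive. A vertex-transitive graph on $N$ vertices satisfies $N/\alpha\le\chi\le(1+\ln N)N/\alpha$ \cite{lovasz75}, and applying this to its powers gives $H_0+C_0=\log N$. Hence \eqref{eq:c3} fails for the same pair.
\end{IEEEproof}

\section{Main Example and Counter-Examples}\label{sec:examples}

\subsection{Noisy Typewriters and the Pentagon}

Let $W=W_{p,q}$. A clique of size $q^n$ in $W^{\wedge n}$, together with Lemmas~\ref{lem:interp} and~\ref{lem:web}, gives
\begin{align}
n\log q\le C_0\big(\overline{W^{\wedge n}}\big)\le n\log q+\log\big(n(p-1)+1\big),
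\end{align}
of which \eqref{eq:intro} is a special case. Since $\alpha^*(W)=p/q$ and $H_*(W,\Unif)=\log q$, Theorems~\ref{th:formula} and~\ref{th:cinc} yield
\begin{align}
\Cinc(W_{p,q})=\log\frac pq,\qquad\Hinc(W_{p,q},\Unif)=\log q.
\end{align}
These are the capacity $\max I(X;Y)$ and the conditional entropy $H(X|Y)$ of the noisy typewriter with uniform input. In the presence of a suitable second problem, the zero-error constraint thus costs arbitrarily little for the typewriter.

For the pentagon, \eqref{eq:cincgain} exceeds $C_0(C_5)=\frac12\log5$ as soon as $4n+1<(5/4)^{n/2}$. Since $193<(5/4)^{24}\approx211.8$, the graph $\overline{C_5^{\wedge48}}$ is a non-additive partner of $C_5$. We can also decide additivity for each source distribution.

\begin{corollary}\label{cor:pentagon}
The probabilistic graph $(C_5,P)$ satisfies \eqref{eq:add} with every partner if and only if $P$ does not have full support.
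\end{corollary}

The proof is in App.~\ref{app:pentagon}.

\subsection{Capacity-Achieving Distributions}

Recall that $C_0(G)=\max_PC(G,P)$, see \cite[eq.~(11.2)]{CKbook}, and let $\mc P^\star(G)$ be the set of maximizers. The second question of \cite[Sec.~V]{CLR} asks whether $C$ can be additive at capacity-achieving distributions and non-additive at others. The answer is yes.

\begin{corollary}\label{cor:Q2}
Let $G$ be the pentagon with one pendant vertex. For every graph $G'$, $C_0$ is additive for $G\wedge G'$, and so is $C$ at all $P\in\mc P^\star(G)$ and $P'\in\mc P^\star(G')$. However, $C$ is not additive for some $G'$ and some full-support $P$ and $P'$.
\end{corollary}

\begin{IEEEproof}
The graph $G$ has three independent vertices and is covered by three edges, so $C_0(G)=\log\alpha^*(G)=\log3$. Hence $C_0$ is additive by \eqref{eq:cincupper}. For capacity-achieving $P$ and $P'$, \eqref{eq:marton} and \eqref{eq:subadd} give
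\begin{align}
C_0(G)+C_0(G')=C(G,P)+C(G',P')\le C(G\wedge G',P\otimes P')\le C_0(G\wedge G'),
\end{align}
so equality holds throughout. The last claim follows from Theorem~\ref{th:main}, since $G$ is imperfect.
\end{IEEEproof}

The first question of \cite[Sec.~V]{CLR} asks whether the product distributions in $\mc P^\star(G\wedge G')$ are exactly the products of members of $\mc P^\star(G)$ and $\mc P^\star(G')$. These two sets can be disjoint.

\begin{corollary}\label{cor:Q1}
Let $G=C_5\sqcup K_1$. There is a graph $G'$ such that no distribution in $\mc P^\star(G\wedge G')$ has its first marginal in $\mc P^\star(G)$.
\end{corollary}

\begin{IEEEproof}
Let $\sigma$ be the mass that $P$ gives to the isolated vertex. Lemma~\ref{lem:restrict} gives $C(G,P)\le h(\sigma)+(1-\sigma)\log\sqrt5$. This bound is at most $\log(1+\sqrt5)$, with equality only at $\sigma^\star=1/(1+\sqrt5)$. Since $C_0(G)\ge\log(1+\sqrt5)$ by \cite[Theorem~4]{shannon56}, every $P\in\mc P^\star(G)$ has $\sigma=\sigma^\star$.

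The vector equal to $\sigma^\star$ on the isolated vertex and to $\frac25(1-\sigma^\star)$ on the pentagon lies in $\STAB(\overline G)$. Therefore, for every $P\in\mc P^\star(G)$,
\begin{align}
H_\kappa(\overline G,P)\le\gamma\doteq h(\sigma^\star)+(1-\sigma^\star)\log\tfrac52<\log\tfrac72,
\end{align}
where the inequality is strict because $\sigma^\star\ne\frac27$. The graph $G$ is quasi-line and $\alpha^*(G)=\frac72$, so Theorem~\ref{th:cinc} provides $G'$ with $C_0(G\wedge G')>\gamma+C_0(G')$. By Lemma~\ref{lem:lower}, any $Q$ whose first marginal is in $\mc P^\star(G)$ satisfies $C(G\wedge G',Q)\le\gamma+C_0(G')$, and so it does not achieve capacity.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Perfect graphs are exactly the characteristic graphs for which separate zero-error source coding is optimal whatever the distribution and the second source. For quasi-line graphs, the best gain from joint coding has a single-letter expression, both for sources and for channels. We leave the following questions open.
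\begin{itemize}
\item[-] Do $\Hinc(G,P)=H_*(G,P)$ and $\Cinc(G)=\log\alpha^*(G)$ hold for every graph? This would extend the additivity criterion from graphs to individual probabilistic graphs. Border representations alone cannot prove it. If a real matrix $A$ has unit diagonal and vanishes on the non-edges of $G$, then Haemers' bound on the independent set in the proof of Theorem~\ref{th:cinc} gives $|w|^n\le(\rank A)^n(nD+1)d^n$. Thus $\sum_xb_x\le\rank A$ on $\mc B(G)$, and $\rank A$ can be smaller than $\alpha^*(G)$ \cite{haemers79}.
\item[-] What is the smallest non-additive partner of the pentagon? The one in Sec.~\ref{sec:examples} has $5^{48}$ vertices, and we have not tried to reduce this number.
\end{itemize}

\appendices

\section{Proofs of Lemma~\ref{lem:lower} and Lemma~\ref{lem:partner}}\label{app:coding}

\subsection{Proof of Lemma~\ref{lem:lower}}

Let $a\in\STAB(\overline G)$ satisfy $L(P,a)=H_\kappa(\overline G,P)$. Then $a_x>0$ on $\supp P$, and there is a random clique $K$ of $G$, possibly empty, with $\mathbb P(x\in K)=a_x$ for all $x$. Let $K_1,\ldots,K_k$ be independent copies of $K$.

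Let $\mc I$ be an independent set of $(G\wedge G')^{\wedge k}[\mc T^k_\varepsilon(Q)]$, and let $\varepsilon'=\varepsilon\max(|\mc X|,|\mc X'|)$, where $\mc X'$ is the vertex set of $G'$. Each $(x^k,x'^k)\in\mc I$ satisfies $x^k\in\mc T^k_{\varepsilon'}(P)$ and $x'^k\in\mc T^k_{\varepsilon'}(P')$. We keep such a pair if $x^k\in K_1\times\cdots\times K_k$. This happens with probability
\begin{align}
\prod_{j\le k}a_{x_j}\ge2^{-k(H_\kappa(\overline G,P)+c\varepsilon')},\qquad c\doteq\sum_{x\in\supp P}\log\frac1{a_x}.
\end{align}
The first components of two kept pairs are equal or adjacent, so their second components are distinct and non-adjacent. Taking the expected number of kept pairs, we obtain
\begin{align}
|\mc I|\cdot2^{-k(H_\kappa(\overline G,P)+c\varepsilon')}\le\alpha\big(G'^{\wedge k}[\mc T^k_{\varepsilon'}(P')]\big).
\end{align}
The lemma follows by letting $k\to\infty$ and then $\varepsilon\to0$.

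\subsection{Proof of Lemma~\ref{lem:partner}}

We first show that every probabilistic graph $(F,Q)$ satisfies
\begin{align}
\Hb(F\wedge\overline F,Q\otimes Q)\le H(Q).\label{eq:diag}
\end{align}
Let $Q_k\to Q$ be types of length $k$ supported in $\supp Q$, and let $T_k$ be the type class of $Q_k$. For a permutation $\pi$ of the $k$ positions, let $\mc I_\pi=\{(z,\pi z)\mid z\in T_k\}$. If $z\ne z'$, pick $j$ with $z_j\ne z'_j$. This pair of symbols occurs at one position of the first components and at one position of the second components, and it is non-adjacent in $F$ or in $\overline F$. Hence $\mc I_\pi$ is independent in $(F\wedge\overline F)^{\wedge k}$.

For fixed $z$ and uniformly random $\pi$, the joint type of $(z,\pi z)$ has mean $Q_k\otimes Q_k$. Its entries are hypergeometric variables divided by $k$, so their variance is $O(1/k)$. Thus, for every $\varepsilon>0$ and all large $k$, some $\pi$ places at least half of $\mc I_\pi$ in $\mc T^k_\varepsilon(Q\otimes Q)$. Since $\frac1k\log|T_k|\to H(Q)$, we get $C(F\wedge\overline F,Q\otimes Q)\ge H(Q)$, which is \eqref{eq:diag} by \eqref{eq:marton}.

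Now let $(G',P')=\big(\overline{G^{\wedge n}},P^{\otimes n}\big)$. We have
\begin{align}
n\Hb(G\wedge G',P\otimes P')&=\Hb\big(G^{\wedge n}\wedge G'^{\wedge n},P^{\otimes n}\otimes P'^{\otimes n}\big)\label{eq:p1}\\
&\le\Hb\big(G^{\wedge n}\wedge G',P^{\otimes n}\otimes P'\big)+(n-1)\Hb(G',P')\label{eq:p2}\\
&\le H(P')+(n-1)\Hb(G',P')\label{eq:p3}\\
&=C(G',P')+n\Hb(G',P'),\label{eq:p4}
\end{align}
where \eqref{eq:p1} follows from \eqref{eq:power}; \eqref{eq:p2} follows from \eqref{eq:subadd}; \eqref{eq:p3} is \eqref{eq:diag} for $(F,Q)=(G^{\wedge n},P^{\otimes n})$; and \eqref{eq:p4} follows from \eqref{eq:marton}. Dividing by $n$ proves the lemma.

\section{Results on Border Representations}\label{app:border}

\subsection{Proof of Lemma~\ref{lem:interp}}

Let $M(\tau)$ be the matrix with entries $\langle v_x,u_y\rangle$. For each real $\tau\ne0$ it has rank at most $d$. Choose distinct nonzero reals $\tau_0,\ldots,\tau_{nD}$. By Lagrange interpolation, there are reals $\lambda_0,\ldots,\lambda_{nD}$ such that $\sum_i\lambda_if(\tau_i)=f(0)$ for every polynomial $f$ of degree at most $nD$. The matrix
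\begin{align}
N\doteq\sum_{i=0}^{nD}\lambda_i\,M(\tau_i)^{\otimes n}
\end{align}
is indexed by $\mc X^n$ and has rank at most $(nD+1)d^n$. Its diagonal entries equal $\sum_i\lambda_i=1$.

Let $x^n$ and $y^n$ be adjacent in $G^{\wedge n}$, and let $f(\tau)=\prod_{t\le n}\langle v_{x_t},u_{y_t}\rangle$. Each factor is either $1$ or a polynomial of degree at most $D$ with zero constant term, and at least one factor is of the second kind. Hence $f$ is a polynomial of degree at most $nD$, and $N(x^n,y^n)=f(0)=0$.

We finish with Haemers' argument. Let $\mc I$ be an independent set in $\big(\overline{G^{\wedge n}}\big)^{\wedge k}$. Any two distinct members of $\mc I$ are adjacent in $G^{\wedge n}$ in at least one of their $k$ coordinates. The principal submatrix of $N^{\otimes k}$ indexed by $\mc I$ is therefore the identity, and $|\mc I|\le(\rank N)^k\le\big((nD+1)d^n\big)^k$.

\subsection{Proof of Lemma~\ref{lem:web}}

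We order the vertices as the integers $0,\ldots,p-1$ and label them by
\begin{align}
\ell(x)\doteq\begin{cases}x&\text{if }x<p-q,\\ x-(p-q)&\text{if }x\ge p-q.\end{cases}
\end{align}
Two distinct vertices with the same label differ by $p-q\ge q$. Let $\mc J_x=\{y\ge0\mid 1\le x-y\le q-1\}$. Then $\ell(y)\ne\ell(x)$ for $y\in\mc J_x$, and we may define
\begin{align}
f_x(r)\doteq\prod_{y\in\mc J_x}\frac{r-\ell(y)}{\ell(x)-\ell(y)}.
\end{align}
This polynomial has degree at most $q-1$ and satisfies $f_x(\ell(x))=1$.

We claim that $f_x(\ell(y))=0$ for every neighbor $y$ of $x$ with $y<x$. This is clear if $y\in\mc J_x$. Otherwise $x-y\ge p-q+1$. Put $y'=y+p-q$, so that $p-q\le y'\le x-1$ and $x-y'\le q-1$. Then $y'\in\mc J_x$ and $\ell(y')=y$. Moreover $y\le q-2<p-q$, so $\ell(y)=y=\ell(y')$. This proves the claim.

Write $f_x(r)=\sum_{i=0}^{q-1}f_{x,i}\,r^i$, and set
\begin{align}
v_x\doteq\tau^{-x}\big(f_{x,0},\ldots,f_{x,q-1}\big),\qquad u_y\doteq\tau^{y}\big(1,\ell(y),\ldots,\ell(y)^{q-1}\big).
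\end{align}
Then $\langle v_x,u_y\rangle=\tau^{y-x}f_x(\ell(y))$. This equals $1$ if $y=x$. For adjacent vertices, it equals $0$ if $y<x$, and it is a constant multiple of $\tau^{y-x}$ with $1\le y-x\le p-1$ if $y>x$. This is the required representation.

\section{Proofs of Lemma~\ref{lem:convex} and Proposition~\ref{prop:bounds}}\label{app:weights}

\subsection{Proof of Lemma~\ref{lem:convex}}

The pair $(0,1)$ is trivially admissible. Let $(w,d)$ and $(w',d')$ be admissible. In $G_{w+w'}$, split the copies of each $x$ into two groups of sizes $w_x$ and $w'_x$. Represent the first groups in the first $d$ coordinates and the second groups in the last $d'$ coordinates. All inner products between a first and a second group vanish, so $(w+w',d+d')$ is admissible. Consequently, for all integers $0\le i\le j$ with $j\ge1$, the pair $\big(id'w+(j-i)dw',\,jdd'\big)$ is admissible. Its ratio is $\frac ij\frac wd+\big(1-\frac ij\big)\frac{w'}{d'}$, hence $\mc B(G)$ is convex.

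Each pair $(\one_{\mc S_i},q_i)$ is admissible, by Lemma~\ref{lem:web} for a web and with $u_x=v_x=1$ for a single vertex. With $d=q_1\cdots q_m$, each pair $\big(\frac d{q_i}\one_{\mc S_i},d\big)$ is then admissible. No edge joins two different sets $\mc S_i$, so these $m$ representations, placed in the same space, form a border representation of $G_w$ for $w=\sum_i\frac d{q_i}\one_{\mc S_i}$. This proves \eqref{eq:webpoint}.

\subsection{Proof of Proposition~\ref{prop:bounds}}

Lemma~\ref{lem:lower} with $Q=P\otimes P'$, together with \eqref{eq:marton}, gives
\begin{align}
\Hb(G\wedge G',P\otimes P')\ge H(P)-H_\kappa(\overline G,P)+\Hb(G',P').
\end{align}
This is the first inequality of \eqref{eq:bounds}. The second one holds by definition.

For the third one, we may assume that $b$ is positive on $\supp P$. Since $L(P,\cdot)$ is continuous at such a point, we may also assume that $b=w/d$ with $(w,d)$ admissible. Let $D$ bound the degree of the representation of $G_w$.

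Let $\mc I\subseteq\mc T^k_\varepsilon(P^{\otimes n})$ be independent in $\big(\overline{G^{\wedge n}}\big)^{\wedge k}$. A member $z=(z_1,\ldots,z_k)$ of $\mc I$ consists of $k$ words of length $n$. A \emph{lift} of $z$ is obtained by replacing each of its $nk$ symbols by one of its copies in $G_w$. By typicality, $z$ has at least
\begin{align}
2^{k\left(n\sum_{x\in\supp P}P(x)\log w_x-c\varepsilon\right)}
\end{align}
lifts, where $c$ depends only on $w$ and $n$.

The lifts of all members of $\mc I$ form an independent set in $\big(\overline{G_w^{\wedge n}}\big)^{\wedge k}$. Indeed, let $\tilde z\ne\tilde z'$ be lifts of $z$ and $z'$. If $z=z'$, choose $j$ with $\tilde z_j\ne\tilde z'_j$. If $z\ne z'$, choose $j$ such that $z_j$ and $z'_j$ are adjacent in $G^{\wedge n}$. In both cases $\tilde z_j$ and $\tilde z'_j$ are distinct, and their originals are equal or adjacent in every coordinate. They are therefore adjacent in $G_w^{\wedge n}$.

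By Lemma~\ref{lem:interp}, the total number of lifts is at most $\big((nD+1)d^n\big)^k$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain
\begin{align}
C\big(\overline{G^{\wedge n}},P^{\otimes n}\big)\le nL(P,w/d)+\log(nD+1).
\end{align}
Lemma~\ref{lem:partner} now gives $\Delta_n(G,P)\le L(P,b)+\frac1n\log(nD+1)$, which completes the proof.

\section{Proofs of Lemma~\ref{lem:restrict} and Lemma~\ref{lem:theta}}\label{app:estimates}

\subsection{Proof of Lemma~\ref{lem:restrict}}

Let $\mc I$ be an independent set of $G^{\wedge k}[\mc T^k_\varepsilon(P)]$. We sort its members according to the positions and the values of their symbols outside $\mc S$. The number $m$ of these positions satisfies $|m/k-\sigma|\le|\mc X|\varepsilon$, and for each $m$ there are at most $2^{kh(m/k)}|\mc X\setminus\mc S|^m$ classes. Deleting the $m$ positions turns a class into an independent set of $G[\mc S]^{\wedge(k-m)}$, so it has at most $2^{(k-m)C_0(G[\mc S])}$ members. We sum over the at most $k+1$ values of $m$, and we let $k\to\infty$ and then $\varepsilon\to0$.

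\subsection{Proof of Lemma~\ref{lem:theta}}

Lov\'asz \cite{lovasz79} proved that $C_0\le\log\vartheta$ and that, for odd $p\ge5$,
\begin{align}
\vartheta(C_p)=\frac{p\cos(\pi/p)}{1+\cos(\pi/p)},\qquad\vartheta(\overline{C_p})=1+\frac1{\cos(\pi/p)}.
\end{align}
The first value is less than $p/2$. For the antihole, $p/q=1+\frac{p+1}{p-1}$. Since $\pi^2(p+1)<4p^2$ for $p\ge5$, we have
\begin{align}
\cos\frac\pi p\ge1-\frac{\pi^2}{2p^2}>1-\frac2{p+1}=\frac{p-1}{p+1},
\end{align}
and so $\vartheta(\overline{C_p})<p/q$.

\section{Proof of Corollary~\ref{cor:pentagon}}\label{app:pentagon}

If $P$ does not have full support, its support induces a perfect graph and Theorem~\ref{th:main} applies. Let $P$ have full support. By Theorem~\ref{th:formula}, it suffices to show that $\Hb(C_5,P)>H_*(C_5,P)$.

We use Marton's version of the Lov\'asz bound \cite{marton93}. It states that $\Hb(G,P)$ is at least the minimum of $L(P,b)$ over the vectors $b_x=\langle c,e_x\rangle^2$, where $c$ and the $e_x$ are unit vectors with $e_x\perp e_y$ for adjacent $x$ and $y$. Every such $b$ lies in $\QSTAB(G)$ by Bessel's inequality.

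Suppose that $\Hb(C_5,P)=H_*(C_5,P)$. Then some $b$ of this form minimizes $L(P,\cdot)$ over $\QSTAB(C_5)$. All its entries are positive. Call an edge $xy$ \emph{tight} if $b_x+b_y=1$. Every vertex lies on a tight edge, since otherwise its entry could be increased. As the number of vertices is odd, two tight edges meet. Number the vertices cyclically so that $12$ and $23$ are tight. If $45$ is not tight, then $34$ and $51$ are. After a rotation, we may thus assume that $12$, $23$ and $45$ are all tight.

A tight edge $xy$ forces $c=\langle c,e_x\rangle e_x+\langle c,e_y\rangle e_y$. The edges $12$ and $23$ therefore give $z\doteq\langle c,e_1\rangle e_1=\langle c,e_3\rangle e_3$. This vector is orthogonal to $e_5$ and to $e_4$. The edge $45$ shows that $c$ lies in the span of $e_4$ and $e_5$. Hence $b_1=\langle z,c\rangle=0$, a contradiction.

\end{document}
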